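\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname*{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname*{\mathbf{Pr}}}
\newcommand{\Var}{\operatorname*{\mathbf{Var}}}
\newcommand{\Cov}{\operatorname*{\mathbf{Cov}}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bK}{\bm{K}}
\newcommand{\bL}{\bm{L}}
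\newcommand{\bD}{\bm{D}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Learner}{\textsc{Dilation-Learner}}
\newcommand{\Tester}{\textsc{Dilation-Distinguisher}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}#1\end{minipage}}\end{center}}

\title{Weakly Learning Convex Sets\\ under Log-Concave Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether membership in an arbitrary convex set $K\subseteq\R^n$ can be predicted noticeably better than by a coin toss when the examples come from an arbitrary \emph{log-concave} distribution. For normally distributed examples this is known to be possible in polynomial time. We show that in general the answer depends on whether the density is available.
\begin{enumerate}
\item If the density can be evaluated up to a constant multiple, then a polynomial-time algorithm achieves accuracy $1/2+\Omega(1/(n\sqrt{\log n}))$. This is optimal up to logarithmic factors, already for the uniform distribution on a ball.
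\item If the density is unknown, then accuracy $1/2+1/\mathrm{poly}(n)$ requires $\exp(\Omega(n/\log n))$ examples, already for uniform distributions on convex bodies.
\end{enumerate}
Our methods also apply to unlabeled data. Deciding whether a known log-concave distribution has been conditioned on a convex set of measure at most $1-\eps$ takes $\widetilde\Theta(n^2/\eps^2)$ samples in the worst case. In contrast, $\exp(c\sqrt n)$ samples cannot tell apart two unknown \emph{nested} convex bodies whose volumes differ by a factor of $\exp(c\sqrt n)$. This strengthens Eldan's lower bound for estimating volume from random points.
\end{abstract}

\section{Introduction}

Convex sets are among the most natural classifiers for real-valued data, and among the most expensive to learn. They have infinite VC dimension, so some assumption on the examples is needed, and even under $N(0,I_n)$ accurate learning takes $2^{\Omega(\sqrt n)}$ examples \cite{KOS08}. \emph{Weak} learning asks for much less: a hypothesis that is correct with probability $1/2+1/\mathrm{poly}(n)$. The excess over $1/2$ is called the \emph{advantage}.

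De and Servedio \cite{DS21} showed that under $N(0,I_n)$ convex sets can be weakly learned in polynomial time with advantage $\Omega(1/\sqrt n)$, and that polynomially many queries cannot give more than $O(\log n/\sqrt n)$. De, Nadimpalli and Servedio \cite{DNS23} found a related phenomenon for unlabeled data: $O(n)$ samples reveal whether $N(0,I_n)$ has been conditioned on an unknown convex set of measure at most $1/2$. Both results rest on a feature of Gaussian space. Roughly, a convex set either is visibly off center or prefers points of small norm.

The usual way to relax a Gaussian assumption in learning theory is to allow all log-concave distributions, a class that includes the uniform distribution on every convex body. This leads to the question we address:
\begin{quote}
\emph{Are convex sets weakly learnable in polynomial time under every log-concave distribution?}
\end{quote}
In this generality the Euclidean norm has no special status, and passing to a convex subset can even increase the determinant of the covariance matrix \cite{Rad12}. To our knowledge, neither a polynomial-sample algorithm nor a lower bound excluding one was known. We answer the question both when the density is given and when it is not, and the two answers are opposite.

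\subsection{Our Results}

\subsubsection{Efficient Algorithms}

A \emph{density oracle} for a distribution $\mu$ evaluates a fixed but unknown positive multiple of its density. For the uniform distribution on a convex body, this is a membership oracle for the body.

\begin{theorem}[Weak learning, informal statement]\label{thm:learn-inf}
Given a density oracle for any log-concave $\mu$, the algorithm \Learner\ weakly learns every convex set under $\mu$ with advantage $\Omega(1/(n\sqrt{\log n}))$. It uses $O(n^2\log n)$ examples and $O(n^3\log n)$ time. Evaluating its hypothesis takes two oracle calls.
\end{theorem}

No symmetry, smoothness or isotropy is assumed. For the uniform distribution on a body $L$ the hypothesis is either a constant or the following rule: shrink $L$ by the factor $n/(n+1)$ about the average of the positive examples, and predict ``positive'' inside the shrunken copy. The same statistic detects truncation.

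\begin{theorem}[Detecting truncation, informal statement]\label{thm:test-inf}
Given a density oracle for any log-concave $\mu$, the algorithm \Tester\ uses $O(n^2\log n/\eps^2)$ samples to distinguish $\mu$ from $\mu$ conditioned on any convex set of measure at most $1-\eps$.
\end{theorem}

\subsubsection{Information-Theoretic Lower Bounds}

Both algorithms are optimal up to logarithmic factors. In particular, the Gaussian bounds quoted above do not carry over to all log-concave distributions.

\begin{theorem}[The ball, informal statement]\label{thm:ball-inf}
Under the uniform distribution on a Euclidean ball, a learner that uses $N$ examples and membership queries cannot guarantee advantage better than $O(\log(nN)/n)$. Detecting convex truncation of this distribution requires $\Omega(n^2/(\eps^2\log^2(n/\eps)))$ samples.
\end{theorem}

Our main lower bound shows that the hypothesis of Theorem~\ref{thm:learn-inf} cannot do without the density. It holds even if the density oracle is available during training.

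\begin{theorem}[Unknown density, informal statement]\label{thm:unknown-inf}
Let $1\le k\le\sqrt n/8$. Under the uniform distribution on an unknown convex body, a learner that uses $e^{n/(64k)}$ examples and queries cannot guarantee advantage better than $O(e^{-k})$.
\end{theorem}

Thus inverse-polynomial advantage costs $\exp(\Omega(n/\log n))$ examples, and polynomially many examples give advantage at most $\exp(-\Omega(\sqrt n))$. The construction also has an unlabeled counterpart.

\begin{theorem}[Nested bodies, informal statement]\label{thm:nested-inf}
Given $e^{c\sqrt n}$ uniform samples from each of two unknown convex bodies $K\subseteq L$, no algorithm can distinguish $K=L$ from $\vol(K)\le e^{-c\sqrt n}\vol(L)$.
\end{theorem}

A factor of $\log^{3/2}n$ remains between Theorem~\ref{thm:learn-inf} and the bound of Theorem~\ref{thm:ball-inf} for polynomial $N$. We do not claim that the exponents in Theorems~\ref{thm:unknown-inf} and~\ref{thm:nested-inf} are optimal.

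\subsection{Techniques}

\noindent\textbf{Upper Bounds.} We start from the key idea of \cite{DNS23}. The mean of $n-\|\bx\|^2$ under a truncated Gaussian is the rate at which the logarithm of the measure of the truncation set grows under dilation. A Poincar\'e inequality for \emph{convex influences} \cite{DNS22} bounds this rate from below. So one fixed statistic notices every convex set that contains a ball around the origin.

For a density $\rho$ the analogous statistic is $n+\ip{x}{\nabla\log\rho(x)}$. This is useless for a uniform distribution, where it is constant inside the body and all the information sits on the boundary. We therefore use a finite dilation, by the factor $t=1+1/n$ about a point $z$:
\begin{equation}\label{eq:R}
R_z(x):=t^n\cdot\frac{\rho(z+t(x-z))}{\rho(x)}.
\end{equation}
The integral of $R_z$ over $K$ is exactly the measure of the dilate of $K$. Log-concavity keeps $R_z$ bounded, and plays the role that the Brascamp--Lieb inequality plays in \cite{DNS23}. We take $z$ to be the average of samples from $K$. Then $K$ always contains a large ellipsoid around $z$, which removes the case analysis on the inradius used in \cite{DS21,DNS23}. As in \cite{DNS22}, an inscribed ball and an isoperimetric inequality together show that the dilate has noticeably larger measure.

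\medskip
\noindent\textbf{Lower Bounds.} We build random convex sets from a Poisson process so that a point $x$ survives with probability exactly $e^{-V(x)}$, and distant points survive almost independently. Any $V$ for which $\log V(x)-\|x\|^2/2$ is convex can be realized. For Theorem~\ref{thm:unknown-inf} we find two such functions with $V_2=V_1+\log 2$ on nearly all of a ball. Driving both by the \emph{same} process gives bodies $\bK\subseteq\bL$. Given that a typical point lies in $\bL$, it lies in $\bK$ with probability exactly $1/2$, whatever its position. Its label does depend on its distance to the boundary of $\bL$, but few queries reveal almost nothing about that distance.

\subsection{Related Work}

Weak learning of convex sets parallels weak learning of monotone Boolean functions \cite{BBL98}, and \cite{DS21} is the closest earlier work. The algorithms for log-concave distributions that we know of concern restricted targets, such as intersections of few halfspaces \cite{Vem10} or functions of a low-dimensional projection \cite{DKM26}. Truncation of hypercontractive product distributions by low-degree polynomial threshold functions is studied in \cite{DLNS24}. For centrally symmetric sets, a dimension-free dilation inequality under log-concave measures goes back to Lov\'asz and Simonovits \cite{LS93}. Proposition~\ref{prop:poincare} below needs no symmetry, at the price of an isoperimetric constant.

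Goyal and Rademacher \cite{GR09} showed that accurately learning a convex body from uniform samples takes $2^{\Omega(\sqrt n)}$ samples. Eldan \cite{Eld11} showed that, for some small unspecified $\kappa>0$, $e^{n^\kappa}$ samples do not determine the volume within a factor of $e^{n^\kappa}$. Theorem~\ref{thm:nested-inf} gives the exponent $c\sqrt n$ in both places, and it holds for nested bodies.

Our lower bounds borrow three ideas. Intersections of many random halfspaces are due to Nazarov \cite{Naz03} and underlie the lower bounds of \cite{KOS08,DS21}. Cutting with random convex bodies of revolution to prescribe a radial profile is Eldan's idea \cite{Eld11}. The particular Poisson process we use is the one behind the Smith, or Brown--Resnick, max-stable random field (see \cite{KSH09}).

\section{Preliminaries}

\subsection{Basic Notation and Background}

\paragraph{Notation.} Random objects are in boldface, logarithms are natural, $n\ge2$, and $c,C$ denote positive absolute constants. We write $\|\cdot\|$ for the Euclidean norm and $\vol$ for Lebesgue volume. A distribution $\mu$ on $\R^n$ is \emph{log-concave} if it has a density $\rho$ with $\log\rho$ concave, and \emph{isotropic} if it has mean $0$ and covariance $I_n$. If $K$ is convex and $\mu(K)>0$, then the conditional distribution $\mu|_K$ is again log-concave. Running times count arithmetic operations and oracle calls.

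\paragraph{Learning.} For a target $K$, let $y_K(x)=1$ if $x\in K$ and $y_K(x)=-1$ otherwise. A \emph{labeled example} is a pair $(\bx,y_K(\bx))$ with $\bx\sim\mu$. The advantage of $h:\R^n\to\{\pm1\}$ is
\[
\adv(h):=\Pr_{\bx\sim\mu}[h(\bx)=y_K(\bx)]-\frac12=\frac12\E_{\bx\sim\mu}[h(\bx)y_K(\bx)].
\]

\paragraph{Two Standard Bounds.} If $\chi^2(P\|Q):=\Var_Q[dP/dQ]$, then
\begin{equation}\label{eq:chi}
\dtv(P^{\otimes N},Q^{\otimes N})^2\le(1+\chi^2(P\|Q))^N-1.
\end{equation}
The Chernoff bound gives the following.

\begin{fact}\label{fact:chernoff}
If each of $\lceil16M/p\rceil$ independent trials succeeds with probability at least $p/2$, then fewer than $M$ succeed with probability at most $e^{-M}$.
\end{fact}

\subsection{Log-Concave Distributions}

One-dimensional marginals of a log-concave distribution are log-concave, so the next fact applies to them.

\begin{fact}[Lemmas 5.4 and 5.5 of \cite{LV07}]\label{fact:1d}
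A real log-concave random variable with variance $\sigma^2$ has density at most $1/\sigma$, and it is at least its mean with probability at least $1/e$.
\end{fact}

We also use that a real random variable with density at most $A$ has variance at least $1/(12A^2)$. Our one deep tool is Klartag's bound on the isoperimetric constant of Kannan, Lov\'asz and Simonovits, in its usual functional form.

\begin{proposition}[\cite{Kla23}]\label{prop:kls}
There is an absolute constant $C_0$ such that $\psi_n:=C_0\sqrt{\log n}\ge1$ has the following property. For every isotropic log-concave $\mu$ on $\R^n$ and every Lipschitz function $f$,
\[
\inf_{\alpha\in\R}\E_{\bx\sim\mu}|f(\bx)-\alpha|\le\psi_n\E_{\bx\sim\mu}\|\nabla f(\bx)\|.
\]
\end{proposition}

Any smaller value of $\psi_n\ge1$ for which this inequality holds can be substituted below.

\section{$\widetilde O(n^2)$-Sample Algorithms for a Known Density}

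In this section $\mu$ is log-concave with density $\rho$, and $t=1+1/n$. For a set $A$ we write $A^z:=z+t(A-z)$. The function $R_z$ is given by (\ref{eq:R}), with $R_z(x):=0$ if $\rho(x)=0$. Note that it can be computed from a density oracle.

\subsection{Useful Structural Results}

\begin{definition}
Let $\nu$ be log-concave with mean $m$ and covariance $\Sigma$. A point $z$ is \emph{central} for $\nu$ if $\|\Sigma^{-1/2}(z-m)\|\le1/8$.
\end{definition}

\begin{lemma}\label{lem:mean}
The average $\bz$ of $6400n$ independent draws from $\nu$ is central for $\nu$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
We have $\E\|\Sigma^{-1/2}(\bz-m)\|^2=1/6400$. Apply Markov's inequality.
\end{proof}

The next lemma says that central points lie deep inside $K$. Its second part is a crude form of Fradelizi's bound on the density at the centroid \cite{Fra97}.

\begin{lemma}\label{lem:deep}
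Let $K$ be convex with $\mu(K)>0$, let $\Sigma$ be the covariance of $\nu=\mu|_K$, and let $z$ be central for $\nu$. Then
\begin{enumerate}
\item $z+\frac18\Sigma^{1/2}u\in K$ whenever $\|u\|<1$;
\item $\rho(x)\le100\cdot4^n\rho(z)$ for all $x\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\ne0$ let $\sigma_\theta=\|\Sigma^{1/2}\theta\|$. Centrality gives $\ip{\theta}{z}\le\ip{\theta}{m}+\sigma_\theta/8$, so by Fact~\ref{fact:1d},
\begin{equation}\label{eq:depth}
\Pr_{\bx\sim\nu}\left[\ip{\theta}{\bx-z}\ge\frac{\sigma_\theta}{8}\right]\ge\frac1e-\frac14>\frac1{10}.
\end{equation}
If the point in Item~1 were not in $K$, a separating hyperplane would give $\theta\neq0$ such that $\ip{\theta}{x-z}\le\frac18\ip{\Sigma^{1/2}\theta}{u}<\sigma_\theta/8$ for all $x\in K$. This contradicts (\ref{eq:depth}).

For Item~2, let $f=\rho\one_K/\mu(K)$ be the density of $\nu$, and fix $x\in K$ with $f(x)>0$. Integrating $\sqrt{f(x)f(x')}\le f((x+x')/2)$ over $x'$ gives $\int\sqrt f\le2^n/\sqrt{f(x)}$. The set $\{f>f(z)\}$ is convex and does not contain $z$, so it lies in a halfspace $\{x':\ip{\theta}{x'-z}\le0\}$. Hence (\ref{eq:depth}) gives
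\[
\frac1{10}\le\nu(\{f\le f(z)\})\le\sqrt{f(z)}\int\sqrt f\le2^n\sqrt{\frac{f(z)}{f(x)}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:R}
Let $K$ be convex with $\mu(K)>0$ and let $z$ be central for $\mu|_K$. Then $\int_AR_z\,d\mu=\mu(A^z)$ for every measurable $A$. Moreover, $0\le R_z\le1100$ on $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deep} we have $\rho(z)>0$. Write $x'=z+t(x-z)$. Since $x=x'/t+(1-1/t)z$, log-concavity gives
\begin{equation}\label{eq:lc}
\rho(x')\le\rho(x)\cdot\left(\frac{\rho(x)}{\rho(z)}\right)^{1/n}.
\end{equation}
In particular $\rho(x')=0$ whenever $\rho(x)=0$. So $R_z(x)\rho(x)=t^n\rho(x')$ for all $x$, and the first claim is a change of variables. For $x\in K$, (\ref{eq:lc}) and Lemma~\ref{lem:deep} give $R_z(x)\le e\cdot4\cdot100^{1/n}\le1100$.
\end{proof}

We can now prove our substitute for the Poincar\'e inequality for convex influences.

\begin{proposition}\label{prop:poincare}
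Let $K$ be convex with $\mu(K)>0$ and let $z$ be central for $\mu|_K$. Then
\[
\frac{\mu(K^z)}{\mu(K)}\ge1+\frac{1-\mu(K)}{57\,n\psi_n}.
\]
\end{proposition}

\begin{proof}
Write $a=\mu(K)$ and $b=1-a$.

\medskip
\textbf{Case 1: $a\ge1/2$.} The statement is affine invariant, so we may assume that $\mu$ is isotropic. By Fact~\ref{fact:1d}, the marginal of $\mu|_K$ along any unit vector has density at most $2$, and hence variance at least $1/48$. By Lemma~\ref{lem:deep}, $K$ contains the open ball of radius $1/56$ around $z$. Convexity gives $K^z=K+\frac1n(K-z)$, so $K^z$ contains every point at distance less than $s:=1/(56n)$ from $K$.

Let $\Delta=\mu(K^z)-a$ and $f(x)=\min\{\mathrm{dist}(x,K),s\}$. This function is $1$-Lipschitz, equals $0$ on $K$, and equals $s$ outside $K^z$. Therefore $\E_\mu\|\nabla f\|\le\Delta$, while for every $\alpha\in\R$,
\[
\E_\mu|f-\alpha|\ge a|\alpha|+(b-\Delta)|s-\alpha|\ge(b-\Delta)s.
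\]
Proposition~\ref{prop:kls} now gives $\psi_n\Delta\ge(b-\Delta)s$, that is,
\begin{equation}\label{eq:case1}
\Delta\ge\frac{sb}{\psi_n+s}\ge\frac{b}{57\,n\psi_n}.
\end{equation}
Since $a\le1$, the claim follows.

\medskip
\textbf{Case 2: $a<1/2$.} By Lemma~\ref{lem:deep}, $z$ is an interior point of $K$. So as $\tau$ grows from $1$ to $\infty$, the measure of $K_\tau:=z+\tau(K-z)$ increases continuously from $a$ to $1$. Choose $\tau$ with $\mu(K_\tau)=2a$, and put $\mu'=\mu|_{K_\tau}$. Then $\mu'$ is log-concave, $\mu'(K)=1/2$, and $\mu'|_K=\mu|_K$. Applying (\ref{eq:case1}) to $\mu'$ gives
\[
\mu(K^z)\ge2a\,\mu'(K^z)\ge a\left(1+\frac1{57\,n\psi_n}\right).\qedhere
\]
\end{proof}

\subsection{An $O(n^2\log n)$-Sample Weak Learner}

\begin{theorem}[Restatement of Theorem~\ref{thm:learn-inf}]\label{thm:learn}
Let $\mu$ be log-concave and let $K\subseteq\R^n$ be convex. \Learner\ uses $O(n^2\psi_n^2)$ labeled examples and $O(n^3\psi_n^2)$ time. With probability at least $9/10$, its hypothesis has advantage $\Omega(1/(n\psi_n))$.
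\end{theorem}

\algbox{
\textbf{Algorithm 1:} \Learner\\[0.3em]
\textbf{Input:} Labeled examples and a density oracle for $\mu$\\
\textbf{Output:} A hypothesis $h:\R^n\to\{\pm1\}$
\begin{enumerate}
\item Draw $30000n$ examples. If fewer than $6400n$ are positive, output the constant $-1$. Otherwise let $\bz$ be the average of the first $6400n$ positive points.
\item For $\tau\in[-\infty,\infty]$, let $h_\tau(x)=1$ if $R_{\bz}(x)>\tau$ and $h_\tau(x)=-1$ otherwise.
\item Draw $Cn^2\psi_n^2$ new examples and output an $h_\tau$ that makes the fewest mistakes on them.
\end{enumerate}
}

\begin{proof}
Step~3 evaluates $R_{\bz}$ on each example and sorts the values, which gives the running time. Let $a=\mu(K)$ and $\eta=1/(3\cdot10^5\,n\psi_n)$. The family $\{h_\tau\}$ contains both constants and has VC dimension at most $1$. So for $C$ large, with probability $0.99$ Step~3 returns a member whose advantage is within $\eta/2$ of the best in the family.

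If $a<1/3$, the constant $-1$ has advantage at least $1/6$, and we are done whether or not Step~1 halts. Suppose $a\ge1/3$. By Chebyshev's inequality and Lemma~\ref{lem:mean}, with probability at least $0.98$ Step~1 produces a point $z$ that is central for $\mu|_K$. It suffices to show that some $h_\tau$ then has advantage at least $\eta$.

If $a>2/3$, the constant $1$ does. Otherwise $a(1-a)\ge2/9$. Let $G=\min\{R_z,1100\}$. By Lemma~\ref{lem:R} we have $G=R_z$ on $K$ and $\E_\mu G\le\E_\mu R_z=1$. Thus Proposition~\ref{prop:poincare} gives
\[
\Cov_\mu[G,\one_K]\ge\mu(K^z)-a\ge\frac{a(1-a)}{57\,n\psi_n}\ge1100\,\eta.
\]
Since $G=\int_0^{1100}\one[R_z>\tau]\,d\tau$, some $\tau$ has $\Cov_\mu[\one[R_z>\tau],\one_K]\ge\eta$. For this $\tau$,
\[
\E_\mu[h_\tau y_K]\ge4\eta-\Big|\E_\mu y_K\Big|.
\]
One of the two constants has correlation $|\E_\mu y_K|$ with $y_K$. The larger of these two correlations is at least $2\eta$, which means advantage at least $\eta$.
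\end{proof}

\subsection{An $O(n^2\log n/\eps^2)$-Sample Distinguisher}

\begin{theorem}[Restatement of Theorem~\ref{thm:test-inf}]\label{thm:test}
Let $\mu$ be log-concave and $0<\eps<1$. Given $O(n^2\psi_n^2/\eps^2)$ samples from $\mu|_K$, where $K$ is convex and $\mu(K)>0$, \Tester\ behaves as follows with probability at least $9/10$:
\begin{enumerate}
\item If $\mu(K)=1$, it outputs ``un-truncated.''
\item If $\mu(K)\le1-\eps$, it outputs ``truncated.''
\end{enumerate}
\end{theorem}

\algbox{
\textbf{Algorithm 2:} \Tester\\[0.3em]
\textbf{Input:} Samples from $\mu|_K$, a density oracle for $\mu$, and $\eps$\\
\textbf{Output:} ``Un-truncated'' or ``truncated''
\begin{enumerate}
\item Let $\bz$ be the average of $6400n$ samples.
\item Let $\bm M$ be the average of $R_{\bz}$ over $Cn^2\psi_n^2/\eps^2$ new samples.
\item Output ``truncated'' if $\bm M\ge1+\eps/(114\,n\psi_n)$, and ``un-truncated'' otherwise.
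\end{enumerate}
}

\begin{proof}
By Lemma~\ref{lem:mean}, $\bz$ is central for $\mu|_K$ with probability $0.99$. Fix such a value $z$. By Lemma~\ref{lem:R}, $\bm M$ is an average of independent variables in $[0,1100]$ with mean $\mu(K^z)/\mu(K)$. This mean is $1$ in the first case. By Proposition~\ref{prop:poincare}, it is at least $1+\eps/(57\,n\psi_n)$ in the second. Chebyshev's inequality finishes the proof.
\end{proof}

\section{Lower Bounds for a Known Density}

We first describe the random convex sets used in all of our lower bounds, and then prove Theorem~\ref{thm:ball-inf}.

\subsection{Useful Preliminaries}\label{sec:poisson}

Fix parameters $v>0$ and $r>0$ with $r^2\le16n$, and set
\[
p:=e^{-v},\qquad\delta:=2v\,e^{-r^2/32}.
\]
Let $B$ be the closed ball of radius $r$ around the origin, let $\U$ be the uniform distribution on $B$, and let $w(x):=r^2-\|x\|^2$. For $\bx\sim\U$ and $0\le u\le r^2$ we have $\Pr[w(\bx)>u]=(1-u/r^2)^{n/2}$. Hence for all $u\ge0$,
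\begin{equation}\label{eq:w}
\Pr[w(\bx)>u]\le e^{-nu/(2r^2)},\qquad\E[w(\bx)]\le\frac{2r^2}{n},\qquad\E[w(\bx)^2]\le\frac{8r^4}{n^2}.
\end{equation}

Let $\omega$ be the product of $N(0,I_n)$ with Lebesgue measure on $(0,\infty)$, and let $\bPi$ be a Poisson process on $\R^n\times(0,\infty)$ with intensity $\omega$. For $x\in B$ and $u>0$ define
\[
A(x,u):=\left\{(g,s):s<u\cdot e^{\ip{g}{x}-\|x\|^2/2}\right\},\qquad A(x):=A(x,v).
\]
Note that $\omega(A(x,u))=u$.

\begin{definition}
A continuous function $V:B\to(0,v]$ is \emph{admissible} if $\log V(x)-\|x\|^2/2$ is convex. For admissible $V$, let
\[
\bS_V:=\{x\in B:\bPi\cap A(x,V(x))=\emptyset\}.
\]
\end{definition}

Each point $(g,s)\in\bPi$ imposes the convex constraint $\ip{g}{x}+\log V(x)-\|x\|^2/2\le\log s$, so $\bS_V$ is compact and convex. We also have
\[
\Pr[x\in\bS_V]=e^{-V(x)}\ge p,\qquad\text{and}\qquad\bS_{V'}\subseteq\bS_V\ \text{ if }V\le V'.
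\]
Call a measurable function $F(x,\Pi)\in[-1,1]$ \emph{local} if it depends on $\Pi$ only through $\Pi\cap A(x)$. The indicator of $x\in\bS_V$ is local.

\begin{lemma}\label{lem:overlap}
For every $x'\in B$ we have $\E_{\bx\sim\U}[\omega(A(\bx)\cap A(x'))]\le\delta$.
\end{lemma}

\begin{proof}
Bounding a minimum by a geometric mean,
\[
\omega(A(x)\cap A(x'))\le v\E_{\bg\sim N(0,I_n)}\left[e^{\ip{\bg}{x+x'}/2-(\|x\|^2+\|x'\|^2)/4}\right]=v\,e^{-\|x-x'\|^2/8}.
\]
Now use $\Pr[\|\bx-x'\|\le r/2]\le2^{-n}\le e^{-r^2/32}$.
\end{proof}

\begin{lemma}\label{lem:couple}
\begin{enumerate}
\item For any $x_1,\dots,x_Q\in B$ there are independent $\bPi_1,\dots,\bPi_Q$, with $\bPi_j$ distributed as $\bPi\cap A(x_j)$, such that $\bPi_j=\bPi\cap A(x_j)$ for all $j$ except with probability at most $2\sum_{i<j}\omega(A(x_i)\cap A(x_j))$.
\item If $F$ is local and $h:B\to[-1,1]$ is fixed, then $\Var[\int h(x)F(x,\bPi)\,d\U(x)]\le4\delta$.
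\end{enumerate}
In particular, for admissible $V$,
\begin{equation}\label{eq:volume}
\Var[\U(\bS_V)]\le4\delta\qquad\text{and}\qquad\Pr[\U(\bS_V)<p/2]\le16\delta/p^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $D_j=A(x_j)\setminus\bigcup_{i<j}A(x_i)$. Let $\bPi_j$ agree with $\bPi$ on $D_j$, and with a fresh independent copy of $\bPi$ on $A(x_j)\setminus D_j$. The $D_j$ are disjoint, so the $\bPi_j$ are independent. A disagreement requires $\bPi$ or the $j$-th copy to have a point in $A(x_j)\setminus D_j$ for some $j$. This gives Item~1.

Item~1 with $Q=2$ shows that $|\Cov[F(x,\bPi),F(x',\bPi)]|\le4\,\omega(A(x)\cap A(x'))$. Integrating over $x,x'$ and using Lemma~\ref{lem:overlap} gives Item~2. Chebyshev's inequality gives the second part of (\ref{eq:volume}).
\end{proof}

A \emph{probe} at $x\in B$ returns $\bPi\cap A(x)$. It therefore reveals whether $x\in\bS_V$, for every admissible $V$. The next lemma says that few probes are of little help in predicting a local function.

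\begin{lemma}\label{lem:probe}
Suppose that a randomized algorithm makes $Q$ adaptive probes and outputs $\bh:B\to[-1,1]$. Then for every local $F$,
\[
\E\left|\int\bh(x)F(x,\bPi)\,d\U(x)\right|\le\int\big|\E F(x,\bPi)\big|\,d\U(x)+2\sqrt\delta+4Q\delta.
\]
\end{lemma}

\begin{proof}
We may fix the coins of the algorithm. Let $\bx_1,\dots,\bx_Q$ be the probed points, let $\bD_j=A(\bx_j)\setminus\bigcup_{i<j}A(\bx_i)$, and let $\bD=\bigcup_j\bD_j$. The first $j-1$ answers determine $\bD_j$, and the $j$-th answer newly reveals only $\bPi\cap\bD_j$. A Poisson process is independent on disjoint sets. So by induction, given the first $j$ answers, $\bPi$ is still a Poisson process with intensity $\omega$ outside $\bD_1\cup\dots\cup\bD_j$.

Let $\bPi''$ be an independent copy of $\bPi$, and put $\bPi'=(\bPi\setminus\bD)\cup(\bPi''\cap\bD)$. Given all the answers, $\bPi'$ is Poisson with intensity $\omega$, so it is independent of $\bh$. By Item~2 of Lemma~\ref{lem:couple},
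\[
\E\left|\int\bh(x)F(x,\bPi')\,d\U(x)\right|\le\int\big|\E F(x,\bPi)\big|\,d\U(x)+2\sqrt\delta.
\]
For fixed $x$, the values $F(x,\bPi)$ and $F(x,\bPi')$ differ only if $\bPi$ or $\bPi''$ has a point in $\bD\cap A(x)$. For each of the two processes, the expected number of such points is $\sum_j\E[\omega(\bD_j\cap A(x))]$. By Lemma~\ref{lem:overlap}, the average of this quantity over $x\sim\U$ is at most $Q\delta$. Since $|F|\le1$, replacing $\bPi'$ by $\bPi$ costs at most $4Q\delta$.
\end{proof}

Finally, we describe what unlabeled samples look like. Let $P_V$ be the distribution whose density with respect to $\U$ is proportional to $e^{-V}$.

\begin{lemma}\label{lem:samples}
Let $V,V'$ be admissible. Draw $\bPi$, then $N$ uniform points from $\bS_V$, and then $N$ uniform points from $\bS_{V'}$. (Use arbitrary points if a set has volume zero.) The joint law of the $2N$ points is within total variation distance $O(\delta N^2/p^2+e^{-N})$ of $P_V^{\otimes N}\otimes P_{V'}^{\otimes N}$.
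\end{lemma}

\begin{proof}
Draw two batches of $Q=\lceil16N/p\rceil$ points from $\U$. Keep the first $N$ points of the first batch that lie in $\bS_V$, and the first $N$ points of the second batch that lie in $\bS_{V'}$. By (\ref{eq:volume}) and Fact~\ref{fact:chernoff}, this reproduces the experiment up to error $O(\delta/p^2+e^{-N})$.

By Item~1 of Lemma~\ref{lem:couple} and Lemma~\ref{lem:overlap}, at a further cost of $(2Q)^2\delta$ we may instead accept each point $x$ independently, with probability $e^{-V(x)}$ in the first batch and $e^{-V'(x)}$ in the second. This is rejection sampling from $P_V$ and $P_{V'}$. By Fact~\ref{fact:chernoff}, it runs out of points with probability at most $2e^{-N}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball-inf}}

\begin{theorem}[Restatement of Theorem~\ref{thm:ball-inf}]\label{thm:ball}
Let $\mu$ be the uniform distribution on a Euclidean ball in $\R^n$.
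\begin{enumerate}
\item For every learner that uses at most $N\ge1$ labeled examples and membership queries in total, there is a convex set $K$ on which its hypothesis $\bh$ has $\E|\adv(\bh)|\le(32\log(nN)+4)/n$.
\item If $n$ is large and $e^{-n/1000}\le\eps\le1/4$, then every algorithm with the guarantee of Theorem~\ref{thm:test} uses $\Omega(n^2/(\eps^2\log^2(n/\eps)))$ samples.
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling we may choose the radius $r$, so that $\mu=\U$. In both parts $v=1$.

\medskip
\textbf{Item 1.} Let $r^2=64\log(nN)$. If $r^2>16n$ the claim is trivial, so assume otherwise. Then $\delta=2/(nN)^2$. The function $V=(\log2)\,e^{-w/2}$ is admissible, since $\log V-\|x\|^2/2$ is constant. Take the target $\bK=\bS_V$ and let $F(x,\bPi)=y_{\bK}(x)$. Using $e^u-1\le u/\log2$ on $[0,\log2]$,
\[
0\le\E F(x,\bPi)=e^{\log2-V(x)}-1\le1-e^{-w(x)/2}\le w(x)/2.
\]
Each example and each query in $B$ can be simulated by one probe, and queries outside $B$ have the answer $-1$. So Lemma~\ref{lem:probe} and (\ref{eq:w}) give
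\[
\E|\adv(\bh)|\le\frac12\left(\frac{r^2}{n}+2\sqrt\delta+4N\delta\right)\le\frac{32\log(nN)+4}{n}.
\]
Some outcome of $\bK$ satisfies the same bound.

\medskip
\textbf{Item 2.} Let $r^2=160\log(n/\eps)$, so that $\delta=2(\eps/n)^5$ and, for large $n$, $r^2\le n/5$. Take $V=4\eps e^{-w/2}\le1$ and $\bK=\bS_V$. By (\ref{eq:w}),
\[
\E[1-\U(\bK)]\ge\left(1-\frac1e\right)\E_{\U}V\ge\left(1-\frac1e\right)\cdot4\eps\left(1-\frac{r^2}{n}\right)\ge2\eps.
\]
Hence by (\ref{eq:volume}) we have $0<\U(\bK)\le1-\eps$ with probability $1-o(1)$. Since $|V-4\eps|\le2\eps w$ and $\E_\U e^{-V}\ge1/e$, we also have
\[
\chi^2(P_V\|\U)\le e^2\E_\U\big[(V-4\eps)^2\big]=O(\eps^2r^4/n^2).
\]
Let $N=\lfloor cn^2/(\eps^2r^4)\rfloor$ for a small constant $c$. Then $N\to\infty$ and $\delta N^2=o(1)$. By Lemma~\ref{lem:samples}, $N$ samples from $\U|_{\bK}$ are within distance $o(1)$ of $P_V^{\otimes N}$. By (\ref{eq:chi}), the latter is within distance $1/10$ of $\U^{\otimes N}$. So no $N$-sample algorithm is correct with probability $9/10$ in both cases.
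\end{proof}

\section{Lower Bounds for an Unknown Density}

\subsection{A Pair of Nested Bodies}

Fix $k\ge1$ and $\ell>0$, and use Section~\ref{sec:poisson} with $r^2=n/k$ and $v=9\ell$. Let
\[
\xi(x):=1-\frac{w(x)}2=\frac{\|x\|^2}{2}+1-\frac{r^2}2,\qquad W:=\{x\in B:\xi(x)\ge0\},
\]
and define
\[
V_1:=\ell e^{2\xi},\qquad V_2:=2\ell e^{\xi}\cosh(\max\{\xi,0\}).
\]

\begin{lemma}\label{lem:pair}
The functions $V_1$ and $V_2$ are admissible, $V_1\le V_2$ on $B$, and $V_2=V_1+\ell$ on $W$. Moreover, $\U(B\setminus W)\le e^{-k}$.
\end{lemma}

\begin{proof}
On $W$ we have $V_2=\ell(e^{2\xi}+1)=V_1+\ell$. Off $W$ we have $\xi<0$, so $V_1\le2\ell e^\xi=V_2\le2\ell$. As $\xi\le1$ on $B$, both functions are at most $(e^2+1)\ell\le v$.

Up to additive constants, $\log V_1-\|x\|^2/2$ equals $\xi$, and $\log V_2-\|x\|^2/2$ equals $\log\cosh(\max\{\xi,0\})$. Each is a convex nondecreasing function of the convex function $\xi$, so both $V_1$ and $V_2$ are admissible. The last claim is (\ref{eq:w}) with $u=2$.
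\end{proof}

We set $\bL:=\bS_{V_1}$ and $\bK:=\bS_{V_2}$, using the same process $\bPi$ for both. Thus $\bK\subseteq\bL$, and
\begin{equation}\label{eq:exact}
\Pr[x\in\bK]=e^{-\ell}\Pr[x\in\bL]\qquad\text{for every }x\in W.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:unknown-inf}}

\begin{theorem}[Restatement of Theorem~\ref{thm:unknown-inf}]\label{thm:unknown}
Let $1\le k\le\sqrt n/8$ and $N\le e^{n/(64k)}$. Consider a learner that draws at most $N$ examples, uniform on a convex body $L$ and labeled by a convex body $K\subseteq L$, makes at most $N$ membership queries to $K$ or $L$, and then outputs a function $\bh:\R^n\to\{\pm1\}$. There are $K\subseteq L$ for which
\[
\E|\adv(\bh)|\le Ce^{-k},
\]
where the advantage is measured under the uniform distribution on $L$.
\end{theorem}

\begin{proof}
Take $\ell=\log2$, so that $p=2^{-9}$ and $\delta=O(e^{-n/(32k)})$. Let
\[
F(x,\bPi):=2\cdot\one[x\in\bK]-\one[x\in\bL].
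\]
This local function equals $y_{\bK}$ on $\bL$ and $0$ elsewhere. Therefore
\begin{equation}\label{eq:adv}
\adv(\bh)=\frac{1}{2\,\U(\bL)}\int\bh(x)F(x,\bPi)\,d\U(x).
\end{equation}
By (\ref{eq:exact}), $\E F(x,\bPi)=0$ for all $x\in W$. So Lemma~\ref{lem:pair} gives $\int|\E F|\,d\U\le e^{-k}$.

Let $\mathcal G$ be the event that $\U(\bK)\ge p/2$. On this event $\bK$ and $\bL$ are convex bodies, and by (\ref{eq:volume}) it fails with probability $O(\delta)$.

We now simulate the learner with probes. Each query takes at most one probe. To produce the examples, we probe $\lceil16(N+k)/p\rceil$ points drawn from $\U$ and keep the first $N$ that lie in $\bL$. If there are too few, the simulation outputs a constant. By Fact~\ref{fact:chernoff}, on $\mathcal G$ this happens with probability at most $e^{-k}$. The simulation makes $Q=O(N+k)$ probes in all, so (\ref{eq:adv}) and Lemma~\ref{lem:probe} give
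\[
\E\big[\one_{\mathcal G}\,|\adv(\bh)|\big]\le e^{-k}+\frac1p\left(e^{-k}+2\sqrt\delta+4Q\delta\right).
\]
The hypothesis on $k$ says that $n/(64k)\ge k$. Hence $N+k\le2e^{n/(64k)}$, and both $\sqrt\delta$ and $Q\delta$ are $O(e^{-n/(64k)})=O(e^{-k})$.

We may assume that $k$ exceeds a large constant, as the claim is otherwise trivial. Then $\Pr[\mathcal G]\ge1/2$, so $\E[\,|\adv(\bh)|\mid\mathcal G\,]=O(e^{-k})$. Some outcome in $\mathcal G$ gives the required bodies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nested-inf}}

\begin{theorem}[Restatement of Theorem~\ref{thm:nested-inf}]\label{thm:nested}
Let $c=1/2000$ and $N\le e^{c\sqrt n}$. For large $n$ there is a random pair of convex bodies $\bK\subseteq\bL$, always satisfying $\vol(\bK)\le e^{-c\sqrt n}\vol(\bL)$, for which the outputs of the following experiments are at total variation distance $o(1)$:
\begin{enumerate}
\item Draw the pair, then output $N$ uniform points from $\bL$ followed by $N$ uniform points from $\bK$.
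\item Draw the pair, then output $2N$ uniform points from $\bL$.
\end{enumerate}
In particular, no algorithm that sees $e^{c\sqrt n}$ uniform points from an arbitrary convex body can estimate its volume within a factor of $e^{c\sqrt n/3}$ with probability $2/3$.
\end{theorem}

\begin{proof}
Take $k=\sqrt n$ and $\ell=\sqrt n/1000$, so that $p=e^{-9\ell}$ and $\delta=18\ell e^{-\sqrt n/32}$. Discarding samples cannot increase total variation distance, so it suffices to treat the larger value $N=\lfloor e^\ell\rfloor$. Then
\[
\delta N^2/p^2\le18\ell\,e^{\sqrt n/50-\sqrt n/32}=o(1).
\]
By Lemma~\ref{lem:samples}, the two experiments are within distance $o(1)$ of $P_{V_1}^{\otimes N}\otimes P_{V_2}^{\otimes N}$ and $P_{V_1}^{\otimes2N}$ respectively.

By Lemma~\ref{lem:pair}, $P_{V_1}$ and $P_{V_2}$ coincide when conditioned on $W$, and each gives $B\setminus W$ probability at most $e^{-k}/p$. Hence the two product distributions are at distance at most $Ne^{-k}/p\le e^{10\ell-\sqrt n}=o(1)$.

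It remains to compare the volumes. Both $\U(\bK)$ and $\U(\bL)$ have mean at least $p$, and by (\ref{eq:exact}),
\[
\E[\U(\bK)]\le e^{-\ell}\E[\U(\bL)]+e^{-k}\le(1+o(1))\,e^{-\ell}\E[\U(\bL)].
\]
Since $\delta/p^2=o(1)$, (\ref{eq:volume}) shows that with probability $1-o(1)$ each volume is within a factor of $1\pm o(1)$ of its mean. In that case $0<\vol(\bK)\le2e^{-\ell}\vol(\bL)\le e^{-c\sqrt n}\vol(\bL)$. Conditioning on this event changes each experiment by $o(1)$ and gives the required pair.

Finally, suppose that we had a volume estimator as in the statement. Amplify its success probability by taking the median of a constant number of runs, which is affordable since $e^\ell=e^{2c\sqrt n}$. Running it on each half of the output and comparing the two estimates would then distinguish the experiments, a contradiction.
\end{proof}

\end{document}
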